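\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{definition}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bL}{\mathbf{L}}

\title{A short proof of the spread blow-up lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the spread blow-up lemma of Nenadov and Pham. A random greedy algorithm embeds the given graph, skipping every vertex which has too few options, and each skipped vertex is then inserted by a single swap. The analysis rests on the definition of a regular pair and Chernoff's inequality. In particular, it needs no theorem about perfect matchings.
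\end{abstract}

\section{Introduction}

For disjoint nonempty sets $Y_1, Y_2$ of vertices of a graph $G$, write $e_G(Y_1,Y_2)$ for the number of edges joining them, and call
$$
    d_G(Y_1,Y_2) = \frac{e_G(Y_1,Y_2)}{|Y_1||Y_2|}
$$
their \emph{density}. A pair $(A_1,A_2)$ is \emph{$\eps$-regular} if $d_G(Y_1,Y_2)$ is within $\eps$ of $d_G(A_1,A_2)$ whenever $Y_i \subseteq A_i$ and $|Y_i| \ge \eps|A_i|$ for $i = 1,2$. It is \emph{$(\eps,\delta)$-super-regular} if, in addition, both sides have the same size $N$ and each vertex has at least $\delta N$ neighbors on the opposite side.

The blow-up lemma of Koml\'os, S\'ark\"ozy, and Szemer\'edi \cite{KSS97} says that a graph of bounded degree which embeds into a system of complete bipartite pairs still embeds, even if it is spanning, when these pairs are replaced by super-regular ones. The original proof (see also \cite[Section 2]{Keevash}) and its algorithmic version \cite{KSS98} embed most vertices greedily, reordering them so that those in danger are treated first, and finish with a perfect matching. The proof of R\"odl and Ruci\'nski \cite{RR} uses a sequence of random perfect matchings.

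To apply the theorems of Frankston, Kahn, Narayanan, and Park \cite{FKNP} and of Park and Pham \cite{PP} on thresholds, one wants a random embedding which is unlikely to agree with any prescribed partial map. Pham, Sah, Sawhney, and Simkin \cite{PSSS} formalized this as follows.

\begin{definition}
A probability distribution on injections $\phi \colon X \to Y$ between finite sets is \emph{$q$-vertex-spread} if, for all $k \ge 1$, all distinct $x_1,\dots,x_k \in X$ and all distinct $v_1,\dots,v_k \in Y$,
$$
    \Pr\big[\phi(x_j) = v_j \text{ for all } j \in [k]\big] \le q^k.
$$
\end{definition}

We give a new proof of the main result of Nenadov and Pham \cite{NP}.

\begin{lem}[Spread Blow-up Lemma]\label{lem:spread}
Given $r,\Delta \in \mathbb{N}$ and $\delta,\alpha > 0$, there are $\eps,\beta,K > 0$ with the following property. Let $N \in \mathbb{N}$, and suppose that:
\begin{itemize}
    \item $R$ is a graph on $[r]$, and $G$ is a graph on the union of disjoint sets $V_1,\dots,V_r$ of size $N$ in which $(V_i,V_j)$ is $(\eps,\delta)$-super-regular whenever $ij \in E(R)$;
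    \item $H$ is a graph of maximum degree at most $\Delta$, and $h \colon H \to R$ is a homomorphism which sends at most $N$ vertices to each $i \in [r]$;
    \item each $x \in V(H)$ has a set $W_x \subseteq V_{h(x)}$ with $|W_x| \ge \alpha N$, and $W_x = V_{h(x)}$ for all $x$ outside a set $W \subseteq V(H)$ of size at most $\beta N$.
\end{itemize}
Then some $(K/N)$-vertex-spread distribution $\lambda$ is supported on embeddings $\phi \colon H \hookrightarrow G$ satisfying $\phi(x) \in W_x$ for all $x \in V(H)$.
\end{lem}

Nenadov and Pham use this lemma to find powers of Hamilton cycles in perturbed random graphs. That application needs only the statement, and we do not revisit it. Their proof of the lemma combines the algorithm of \cite{KSS98} with the spread perfect matchings of \cite{PSSS}. Allen, B\"ottcher, Kohayakawa, and Neve \cite{ABKN} obtained another spread blow-up lemma by analyzing the proof of the sparse blow-up lemma \cite{ABHKP}, which also ends with a perfect matching. Their version applies to an entire reduced graph, which Lemma \ref{lem:spread} does not.

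Our proof has no matching step. A vertex $x$ which runs short of options in the greedy algorithm is simply skipped. Later it takes the place of an embedded vertex $b$, and $b$ moves to an unused vertex of $G$. Since $x$ only needs many \emph{candidate} images, and not many \emph{unused} ones, no vertex has to be rescued, and the order of the vertices never changes. We also have no need to equalize the densities, to track codegrees, to prove that an auxiliary graph is regular, or to cover exceptional vertices of $G$. The spread comes from writing the final embedding as a spread bijection composed with random disjoint transpositions. We make no attempt to optimize $\eps$.

Several ingredients come from earlier work. Repairing an embedding by swaps goes back to Sauer and Spencer \cite{SS}. Our absorbers are the reservoir sets used in perturbed random graphs by B\"ottcher, Montgomery, Parczyk, and Person \cite{BMPP} and by B\"ottcher, Han, Kohayakawa, Montgomery, Parczyk, and Person \cite{BHKMPP}. The random greedy algorithm, which starts with the neighborhoods of some far-apart vertices, is from \cite{KSS97}. Claims \ref{claim:skipped} and \ref{claim:absorbers} below adapt two steps of its analysis, called the main lemma and the initial phase in \cite[Section 2]{Keevash}. What is new, to our knowledge, is that skipping and swapping can replace the rest of that argument, and that they yield the spread as well.

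\section{Proof of the spread blow-up lemma}

We obtain $\lambda$ from the two-phase algorithm of Section \ref{sec:algo}. Phase I is the greedy embedding and Phase II performs the swaps. The main task is to show that Phase I is likely to skip few vertices and to create many possible swaps.

Throughout, we work in the setting of Lemma \ref{lem:spread} and assume $\Delta \ge 1$ and $\delta,\alpha \le 1$. Put $H_i = h^{-1}(i)$ and $n = rN$. We may assume $|H_i| = N$ for all $i$, since we can add isolated vertices to $H$ and forget them at the end without affecting the spread. Let $d = \min\{\delta/2,\alpha\}$. We will take $\eps \le d$. Each super-regular pair has density at least $\delta$, so for $ij \in E(R)$ we have
\begin{equation}\label{eq:dense}
    d_G(Y,Z) \ge d \qquad \text{whenever } Y \subseteq V_i,\ Z \subseteq V_j \text{ and } |Y|,|Z| \ge \eps N.
\end{equation}
This is the only consequence of regularity that we use.

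\subsection{Preliminaries}

A \emph{partial embedding} is an embedding $\phi$ of an induced subgraph of $H$ into $G$ such that $\phi(x) \in W_x$ for each embedded vertex $x$. For an unembedded vertex $y$, let $\Gamma_\phi(y)$ be the set of vertices in $V_{h(y)}$ which are adjacent to the images of all embedded neighbors of $y$.

A \emph{list assignment} is a family $\bL = (L_y)_{y \in V(H)}$ with $L_y \subseteq V_{h(y)}$. One example is $\bW = (W_y)_{y \in V(H)}$. We will use two others in the analysis.

\begin{definition}
Let $\phi$ be a partial embedding and $x$ an unembedded vertex. A vertex $v \in V_{h(x)}$ is \emph{$\bL$-typical for $x$} if every unembedded $y \in N_H(x)$ with $|L_y \cap \Gamma_\phi(y)| \ge \eps N$ satisfies
$$
    |L_y \cap \Gamma_\phi(y) \cap N_G(v)| \ge d\, |L_y \cap \Gamma_\phi(y)|.
$$
\end{definition}

\begin{lem}\label{lem:typical}
The following hold for every list assignment $\bL$.
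\begin{enumerate}[(a)]
    \item For any $\phi$ and any unembedded $x$, at most $\Delta\eps N$ vertices of $V_{h(x)}$ are not $\bL$-typical for $x$.
    \item Suppose that $\phi$ is built in steps from the empty map, and let $y$ be a vertex, not yet embedded, with $d^\Delta|L_y| \ge \eps N$. If each embedded neighbor $x$ of $y$ was placed on a vertex which was then $\bL$-typical for $x$, and has not moved since, then $|L_y \cap \Gamma_\phi(y)| \ge d^\Delta |L_y|$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:dense} with $Z = L_y \cap \Gamma_\phi(y)$, each neighbor $y$ of $x$ rules out fewer than $\eps N$ vertices, which gives (a). For (b), the set $L_y \cap \Gamma_\phi(y)$ starts as $L_y$ and changes at most $\Delta$ times. By induction, it has size at least $\eps N$ before each change, and so keeps at least a $d$-fraction of its elements.
\end{proof}

We need two standard probabilistic facts. First, suppose that each of $m$ successive trials succeeds with probability at least $p$, conditionally on any outcome of the previous ones. Then the number $\xi$ of successes stochastically dominates $\mathrm{Bin}(m,p)$, so Chernoff's inequality \cite[Theorem 2.1]{JLR} gives
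\begin{equation}\label{eq:chernoff}
    \Pr[\xi < pm/2] \le e^{-pm/8}.
\end{equation}
Second, a uniformly random bijection between two sets of size $t$ is $(e/t)$-vertex-spread, because $t(t-1)\cdots(t-k+1) \ge (t!)^{k/t} \ge (t/e)^k$.

\subsection{Algorithm}\label{sec:algo}

\paragraph{Pre-processing.} Set
$$
    a = d^{2\Delta+1}, \qquad p = (a/2)^{\Delta+1}, \qquad \eta = \frac{a}{4r(\Delta+1)^3}, \qquad \rho = \frac{p\eta}{8}, \qquad \gamma = \frac{d^\Delta\rho}{2},
$$
and $m = \lfloor \eta N \rfloor$. Note that $\gamma \le \rho \le \min\{\eta, a/8\}$. Choose $N_0$ so that every $N \ge N_0$ satisfies
\begin{equation}\label{eq:N0}
    \gamma N \ge 4 \qquad \text{and} \qquad (n+1)^{\Delta+2} e^{-pm/8} \le 1/4.
\end{equation}
Finally, choose $\eps,\beta \in (0,1/N_0]$ small enough that
\begin{equation}\label{eq:eps}
    \beta \le \rho/2, \qquad \Delta\eps \le \gamma, \qquad 4^r (\Delta\eps/\gamma)^{\rho/(2\Delta)} \le 1/4,
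\end{equation}
and let $K = \max\{N_0, 28/(\gamma\rho)\}$.

If $N < N_0$, then $W = \emptyset$, and \eqref{eq:dense} applied to single vertices shows that $(V_i,V_j)$ is complete for each $ij \in E(R)$. In this case any one bijection sending each $H_i$ to $V_i$ proves the lemma, as $K/N \ge 1$. From now on, assume $N \ge N_0$.

Greedily choose sets $B_i \subseteq H_i$ of size $m$ so that the vertices of $B = B_1 \cup \dots \cup B_r$ are at pairwise distance at least $4$ in $H$, and at distance at least $2$ from $W$. This is possible because at most $rm(\Delta+1)^3 + (\Delta+1)\beta N < N$ vertices are ever excluded. For $b \in B$, call $N_H[b] = \{b\} \cup N_H(b)$ the \emph{block} of $b$. The blocks are pairwise disjoint, avoid $W$, and have no edges between them. Together they contain at most $rm(\Delta+1) \le aN/4$ vertices. Fix an ordering of $V(H)$ which begins with the blocks, one after another.

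\paragraph{Phase I: Embed or skip.} Start with the empty map $\phi$, and do the following for each $x \in V(H)$ in order.
\begin{itemize}
    \item Let $A_x$ be the set of unused vertices in $W_x \cap \Gamma_\phi(x)$ which are $\bW$-typical for $x$.
    \item If $|A_x| \ge \gamma N$, choose $\phi(x) \in A_x$ uniformly at random. Otherwise \emph{skip} $x$.
\end{itemize}
Let $S$ be the set of skipped vertices, and let $U$ be the set of vertices of $G$ left unused. Then $|S \cap H_i| = |U \cap V_i|$ for all $i$. We end the phase by extending $\phi$ to a bijection $\psi \colon V(H) \to V(G)$, using independent uniformly random bijections $S \cap H_i \to U \cap V_i$. The map $\psi$ need not be an embedding, and the vertices of $S$ still count as unembedded.

\paragraph{Absorbers.} Let $\mathcal{C}_i$ be the family of all sets of size at least $d^{\Delta+1}N$ which have the form
$$
    W_x \cap N_G(u_1) \cap \dots \cap N_G(u_\ell), \qquad x \in H_i, \quad 0 \le \ell \le \Delta, \quad u_1,\dots,u_\ell \in V(G).
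$$
This family does not depend on the random choices, and $|\mathcal{C}_i| \le N(n+1)^\Delta$.

\begin{definition}
For $C \in \mathcal{C}_i$ and $v \in V_i$, a vertex $b \in B_i$ is a \emph{$(C,v)$-absorber} if
$$
    N_H[b] \cap S = \emptyset, \qquad \psi(b) \in C, \qquad \psi(N_H(b)) \subseteq N_G(v).
$$
\end{definition}

Such a vertex can move to $v$ and thereby vacate a place in $C$. We say that Phase I \emph{succeeds} if, for every $i \in [r]$,
\begin{enumerate}[(S1)]
    \item $|S \cap H_i| \le \rho N$, and
    \item for all $C \in \mathcal{C}_i$ and $v \in V_i$ there are at least $3\rho N$ $(C,v)$-absorbers.
\end{enumerate}

\paragraph{Phase II: Swap.} If Phase I succeeds, do the following for each $x \in S$ in order.
\begin{itemize}
    \item Let $C = W_x \cap \Gamma_\phi(x)$, for the current $\phi$, and let $v = \psi(x)$.
    \item Choose $b$ uniformly at random among the $(C,v)$-absorbers which have not been chosen before and for which $\psi(b)$ is $\bW$-typical for $x$.
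    \item Set $\phi(b) := v$ and $\phi(x) := \psi(b)$.
\end{itemize}
We take $\lambda$ to be the distribution of the final map $\phi$, conditioned on the success of Phase I.

\subsection{Proof of correctness and vertex-spread}

\begin{proof}[Proof of Lemma \ref{lem:spread}]
We check that Phase I succeeds with probability at least $1/2$, that Phase II then produces an embedding, and that this embedding is spread.

\paragraph{Phase I.} For (S1), the idea is that an atypical choice is so unlikely that we can afford a union bound over all possibilities for the set $U$.

\begin{claim}\label{claim:skipped}
Property (S1) holds for all $i$ with probability at least $3/4$.
\end{claim}
\begin{proof}
For a fixed set $Y \subseteq V(G)$, consider the lists $L_y = Y \cap V_{h(y)}$. Call $x \in V(H)$ \emph{$Y$-bad} if Phase I embeds it on a vertex which is not $\bL$-typical for $x$ at that moment. By Lemma \ref{lem:typical}(a), this has probability at most $\Delta\eps/\gamma$, whatever happened before. Let $s = \rho N/(2\Delta)$. Take a union bound over $Y$ and over sets of $\lceil s \rceil$ vertices of $H$. By \eqref{eq:eps}, the probability that some $Y$ has at least $s$ $Y$-bad vertices is at most
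$$
    2^n \cdot 2^n \cdot (\Delta\eps/\gamma)^s \le 4^{-N} \le 1/4.
$$

Suppose there is no such $Y$. In particular, fewer than $s$ vertices are $U$-bad. Assume for a contradiction that $|S \cap H_i| = |U \cap V_i| > \rho N$. At most $\rho N/2$ vertices lie in $W$, and fewer than $\Delta s = \rho N/2$ have a $U$-bad neighbor. Hence some $y \in S \cap H_i$ is of neither kind. When its turn came, Lemma \ref{lem:typical}(b) gave
$$
    |U \cap \Gamma_\phi(y)| \ge d^\Delta \rho N = 2\gamma N.
$$
All these vertices were unused and lay in $W_y = V_i$, and at most $\Delta\eps N \le \gamma N$ of them were not $\bW$-typical for $y$. Thus $|A_y| \ge \gamma N$, so $y$ was not skipped, a contradiction.
\end{proof}

For (S2), we use that the blocks are embedded while $G$ is almost empty.

\begin{claim}\label{claim:absorbers}
Property (S2) holds for all $i$ with probability at least $3/4$.
\end{claim}
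\begin{proof}
Fix $i$, $C \in \mathcal{C}_i$ and $v \in V_i$. Consider the lists $L_y = C$ for $y \in H_i$, and $L_y = N_G(v) \cap V_{h(y)}$ for $y \notin H_i$. Let $b \in B_i$. Every $y \in N_H[b]$ has $|L_y| \ge d^{\Delta+1}N$. For $y = b$ this is the definition of $\mathcal{C}_i$, and for $y \in N_H(b)$ it follows from the degree condition in the super-regular pair $(V_i,V_{h(y)})$.

Call $y \in N_H[b]$ a \emph{hit} if Phase I embeds it on a vertex of $L_y$ which is $\bL$-typical for $y$ at that moment. Condition on any history up to the turn of $y$ in which all earlier vertices of $N_H[b]$ are hits. There are no edges between blocks, so all embedded neighbors of $y$ are among these hits. Hence $|L_y \cap \Gamma_\phi(y)| \ge aN$ by Lemma \ref{lem:typical}(b). In this set, at most $aN/4$ vertices are used, and at most $2\Delta\eps N \le aN/4$ fail to be both $\bL$-typical and $\bW$-typical for $y$. As $y \notin W$, the remaining vertices, at least $aN/2 \ge \gamma N$ in number, all belong to $A_y$. So $y$ is not skipped, and it is a hit with probability at least $a/2$.

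Therefore, whatever happened before the block of $b$, all its vertices are hits with probability at least $(a/2)^{\Delta+1} = p$. In that case $b$ is a $(C,v)$-absorber. Since $\eta N \ge 4$, we have $pm/2 \ge 3p\eta N/8 = 3\rho N$. By \eqref{eq:chernoff}, the probability of having fewer than $3\rho N$ $(C,v)$-absorbers is at most $e^{-pm/8}$. There are at most $(n+1)^{\Delta+2}$ choices of $(i,C,v)$, so the claim follows from \eqref{eq:N0}.
\end{proof}

\paragraph{Phase II.} Suppose Phase I succeeds. We show by induction that every swap has at least $\rho N$ choices for $b$ and keeps $\phi$ a partial embedding. Note that only absorbers are ever moved, and that an absorber has no neighbor in $S \cup B$.

Consider the turn of $x \in S \cap H_i$. Every embedded neighbor of $x$ was placed on a $\bW$-typical vertex and has not moved since. By Lemma \ref{lem:typical}(b), $|C| \ge d^\Delta|W_x| \ge d^{\Delta+1}N$, so $C \in \mathcal{C}_i$. By (S2), (S1) and Lemma \ref{lem:typical}(a), the number of choices for $b$ is at least
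$$
    3\rho N - \rho N - \Delta\eps N \ge \rho N.
$$
The vertex $v = \psi(x)$ is still unused, and $v \in V_i = W_b$. The chosen $b$ and its neighbors still occupy their images under $\psi$, so moving $b$ to $v$ preserves all edges at $b$. This move vacates $\psi(b) \in C$, and it does not change $C$ because $b$ is not adjacent to $x$. Hence $\psi(b)$ is a valid image for $x$. After the last swap, $\phi$ is an embedding of $H$ with $\phi(x) \in W_x$ for all $x$.

\paragraph{Vertex-spread.} We first consider $\psi$, without conditioning on success.

\begin{claim}\label{claim:psi}
The distribution of $\psi$ is $7/(\gamma N)$-vertex-spread.
\end{claim}
\begin{proof}
A greedy step uses a vertex of $V_i$ only if at least $\gamma N$ are unused, so always $|U \cap V_i| \ge \gamma N - 1 \ge \gamma N/2$. Fix distinct $x_1,\dots,x_k$ and distinct $v_1,\dots,v_k$, and a set $J \subseteq [k]$. The probability that the greedy steps place $x_j$ on $v_j$ for all $j \notin J$ is at most $(\gamma N)^{-(k-|J|)}$. Given any outcome of these steps in which $x_j \in S$ for all $j \in J$, the random bijections send $x_j$ to $v_j$ for all $j \in J$ with probability at most $(2e/(\gamma N))^{|J|}$. Summing the product of the two bounds over $J$ gives $((1+2e)/(\gamma N))^k \le (7/(\gamma N))^k$.
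\end{proof}

For a set $F$ of disjoint pairs of vertices of $H$, let $\pi_F$ be the permutation of $V(H)$ which transposes each pair in $F$. If $M$ is the set of pairs $\{x,b\}$ swapped in Phase II, then the final embedding is
$$
    \phi = \psi \circ \pi_M.
$$
Each pair in $M$ contains exactly one vertex of $S$. Given any successful outcome of Phase I, including $\psi$, the event $F \subseteq M$ is therefore either impossible or prescribes the choices made in $|F|$ different swaps. Its conditional probability is thus at most $(\rho N)^{-|F|}$.

Now fix distinct $x_1,\dots,x_k \in V(H)$ and distinct $v_1,\dots,v_k \in V(G)$. Let $\mathcal{F}$ be the family of all sets of disjoint pairs in which each pair lies inside some $H_i$ and meets $\{x_1,\dots,x_k\}$. At most $\binom{k}{t}N^t$ members of $\mathcal{F}$ have size $t$. The pairs of $M$ which meet $\{x_1,\dots,x_k\}$ form some $F \in \mathcal{F}$, and then $\phi(x_j) = \psi(\pi_F(x_j))$ for all $j$. By Claim \ref{claim:psi},
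\begin{align*}
    \Pr\big[\text{Phase I succeeds and } \phi(x_j) = v_j \text{ for all } j\big]
    &\le \sum_{F \in \mathcal{F}} \Pr\big[\psi(\pi_F(x_j)) = v_j \text{ for all } j\big] \, (\rho N)^{-|F|} \\
    &\le \left(\frac{7}{\gamma N}\right)^{k} \sum_{t=0}^k \binom{k}{t}\rho^{-t}
    \le \left(\frac{14}{\gamma\rho N}\right)^{k}.
\end{align*}
By Claims \ref{claim:skipped} and \ref{claim:absorbers}, conditioning on success at most doubles this bound. Hence $\lambda$ is $(K/N)$-vertex-spread.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHKP}
P.~Allen, J.~B\"ottcher, H.~H\`an, Y.~Kohayakawa, and Y.~Person.
Blow-up lemmas for sparse graphs.
arXiv:1612.00622.

\bibitem{ABKN}
P.~Allen, J.~B\"ottcher, Y.~Kohayakawa, and M.~Neve.
Robustness of the Sauer--Spencer theorem.
arXiv:2507.03676.

\bibitem{BHKMPP}
J.~B\"ottcher, J.~Han, Y.~Kohayakawa, R.~Montgomery, O.~Parczyk, and Y.~Person.
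Universality for bounded degree spanning trees in randomly perturbed graphs.
\emph{Random Structures Algorithms}, 55:854--864, 2019.

\bibitem{BMPP}
J.~B\"ottcher, R.~Montgomery, O.~Parczyk, and Y.~Person.
Embedding spanning bounded degree graphs in randomly perturbed graphs.
\emph{Mathematika}, 66:422--447, 2020.

\bibitem{FKNP}
K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park.
Thresholds versus fractional expectation-thresholds.
\emph{Ann. of Math.}, 194:475--495, 2021.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\emph{Random Graphs}.
Wiley, 2000.

\bibitem{Keevash}
P.~Keevash.
A hypergraph blow-up lemma.
\emph{Random Structures Algorithms}, 39:275--376, 2011.

\bibitem{KSS97}
J.~Koml\'os, G.~N. S\'ark\"ozy, and E.~Szemer\'edi.
Blow-up lemma.
\emph{Combinatorica}, 17:109--123, 1997.

\bibitem{KSS98}
J.~Koml\'os, G.~N. S\'ark\"ozy, and E.~Szemer\'edi.
An algorithmic version of the blow-up lemma.
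\emph{Random Structures Algorithms}, 12:297--312, 1998.

\bibitem{NP}
R.~Nenadov and H.~T. Pham.
Spread blow-up lemma with an application to perturbed random graphs.
arXiv:2410.06132.

\bibitem{PP}
J.~Park and H.~T. Pham.
A proof of the Kahn--Kalai conjecture.
\emph{J. Amer. Math. Soc.}, 37:235--243, 2024.

\bibitem{PSSS}
H.~T. Pham, A.~Sah, M.~Sawhney, and M.~Simkin.
A toolkit for robust thresholds.
arXiv:2210.03064.

\bibitem{RR}
V.~R\"odl and A.~Ruci\'nski.
Perfect matchings in $\eps$-regular graphs and the blow-up lemma.
\emph{Combinatorica}, 19:437--452, 1999.

\bibitem{SS}
N.~Sauer and J.~Spencer.
Edge disjoint placement of graphs.
\emph{J. Combin. Theory Ser. B}, 25:295--302, 1978.

\end{thebibliography}

\end{document}
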